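# A short proof of Baccella's realization theorem for posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baccella attached to every poset $I$ with a finite cofinal subset a unital locally matricial algebra whose ordered $K_0$ is the restricted Hahn power of $\mathbb Z$ by $I$. Its ideals, primeness, primitivity and semiartinianity can be read off from $I$, and it depends functorially on $I$. We give a short, self-contained proof of the whole theorem, using an algebra with an explicit basis of pairs of paths. An appendix shows that the same proof applies to Baccella's original algebra.

## 1. Introduction

Fix a field $K$. For a subset $S$ of a poset $I$, let ${\downarrow}S$ and ${\uparrow}S$ be the lower and upper sets it generates. The set $S$ is *cofinal* if ${\downarrow}S=I$ and *coinitial* if ${\uparrow}S=I$. Chains and downward directed sets are nonempty by convention.

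The *restricted Hahn power* $G(I)$ is the free abelian group on $I$, where $x=\sum x_i\,i$ is declared $\ge 0$ if $x_j>0$ for every maximal element $j$ of its support.

Let $\mathbf{Pos}$ be the category of posets with a finite cofinal subset, whose morphisms are the order embeddings onto upper sets. For a morphism $f\colon I\to I'$, the map $G(f)$ sends $i$ to $f(i)$. The map $G^*(f)$ sends $f(i)$ to $i$ and the other points of $I'$ to $0$.

An algebra is *matricial* if it is a finite product of full matrix algebras over $K$. It is *locally matricial* if every finite subset lies in a matricial subalgebra. A unital ring is *semiartinian* if its socle series exhausts it or, equivalently, if every nonzero factor ring has nonzero socle.

**Theorem** (Baccella [5]). *To each $I\in\mathbf{Pos}$ one can attach a unital $K$-algebra $B=B(I)$ with the following properties.*

- **(a)** *$B$ is locally matricial, hence unit-regular.*
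- **(b)** *There is an isomorphism of ordered groups $\rho_I\colon G(I)\to K_0(B)$ taking the sum of the maximal elements of $I$ to $[1]$.*
- **(c)** *The lattice of ideals of $B$ is isomorphic to the lattice of lower sets of $I$.*
- **(d)** *$B$ is prime if and only if $I$ is downward directed.*
- **(e)** *$B$ is left primitive if and only if $I$ has a coinitial chain, if and only if $B$ is right primitive.*
- **(f)** *$B$ is semiartinian if and only if $I$ is artinian. There is a canonical order embedding of $I$ in the primitive spectrum of $B$, and it is onto exactly in this case.*
- **(g)** *The assignment $I\mapsto B(I)$ extends to a covariant functor $B$ and a contravariant functor $B^*$ from $\mathbf{Pos}$ to unital $K$-algebras with not necessarily unital homomorphisms. The maps $\rho_I$ give natural isomorphisms $G\cong K_0\circ B$ and $G^*\cong K_0\circ B^*$.*

Baccella fixes an infinite cardinal $\aleph$ bounding both $|I|$ and the number of maximal chains of $I$, and builds his algebra from column-finite $\aleph\times\aleph$ matrices. Our algebra needs no such choice. It has dimension at most $\aleph$ for every such $\aleph$, so it too embeds in those matrices, by its regular representation.

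### Previous results

Bergman [7] constructed algebras satisfying (a) and (c); see also [10]. For artinian $I$, the group $G(I)$ was realized by Baccella and Spinosa [6], building on [4]. The only proof of the full theorem that I know is the one in [5].

Abrams, Aranda Pino, Mesyan and Smith [1] studied the prime spectrum of the Leavitt path algebra of the graph with infinitely many edges $j\to i$ whenever $j>i$. The Hahn cone also occurs for C\*-algebras of such amplified acyclic graphs [8]. That construction does not satisfy (e). By Abrams, Bell and Rangaswamy [2], it is primitive only if $I$ has a *countable* coinitial set, which fails for the chain $\omega_1^{\mathrm{op}}$.

### What is new

The theorem is Baccella's. The contribution here is a smaller algebra and a simpler proof.

| Step | In [5] | Here |
|---|---|---|
| Construction | Three sections on partitions and nested algebras of infinite matrices | A basis and the multiplication rule (1) |
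| Local matriciality | Litoff's theorem and a result of Goodearl on extensions | Cutting finitely many paths into pieces |
| $K_0$ | Structure theory of semiartinian regular rings and two theorems of [6] | A unitriangular matrix |
| Ideals | An induction on nonzero rows of matrices | Two inequalities in $G(I)$ |
| Necessity in (e) | A combinatorial lemma proved by transfinite recursion | Any maximal chain in the support of a vector is coinitial |
| Functors | Entrywise matrix computations | Inclusions of bases |

Several ideas are borrowed. The decomposition $\bigoplus H_i$, and the use of maximal chains with finitely supported labels, come from [5]. Rule (1) is the multiplication rule of graph inverse semigroups, due to Ash and Hall [3]. The triangular argument in §3.1 is the classical one for finite inverse semigroup algebras, going back to Munn. The sufficiency proof in (e) is Formanek's argument, as used in [2, 5].

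We use only the following textbook facts about $K_0$ (see [9, Ch. 15]). Ranks identify $K_0(\prod_{j\in J}M_{n_j}(K))$, for finite $J$, with $\mathbb Z^J$ and its positive cone with $\mathbb N^J$. The functor $K_0$, with its cone, commutes with direct limits. As usual, a homomorphism $\varphi$, unital or not, induces $[e]\mapsto[\varphi(e)]$.

We also use one observation about posets:

> **(∗)** A chain covered by finitely many lower sets, or by finitely many upper sets, lies in one of them.

This holds because their intersections with the chain are nested.

## 2. The algebra

Let $I\in\mathbf{Pos}$. Then $I$ has finitely many maximal elements, and every element lies below one of them.

For $i\le j$, a *path from $j$ to $i$* is a maximal chain $C$ of the interval $[i,j]$, together with a labelling of $C\setminus\{j\}$ by natural numbers, all but finitely many of which are $0$. The trivial path from $j$ to $j$ is written $j$.

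A path $p$ ending at $i$ and a path $t$ starting at $i$ concatenate to a path $pt$. We call $p$ a *prefix* of $pt$. Conversely, a path can be cut in exactly one way at each point of its chain. So $pt=pt'$ implies $t=t'$, and of two prefixes of the same path, one is a prefix of the other.

A path is *rooted* if it starts at a maximal element of $I$. Let $P_i$ be the nonempty set of rooted paths ending at $i$. For $p,q\in P_i$, let $e_{p,q}$ be the partial map
$$qt\longmapsto pt$$
on the set of rooted paths. This map determines $q$, the member of its domain that is a prefix of all the others, and hence it determines $p$. Composing from right to left gives
$$
e_{p,q}\,e_{qt,r}=e_{pt,r},\qquad e_{r,qt}\,e_{q,p}=e_{r,pt},\qquad\text{all other products are }0, \tag{1}
$$
where $0$ is the empty map.

**Definition.** $B=B(I)$ is the vector space with basis $\{e_{p,q}: p,q\in P_i,\ i\in I\}$ and multiplication (1).

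The multiplication is associative because composition of partial maps is. Write $e_p=e_{p,p}$. The identity of $B$ is $\sum e_m$, summed over the maximal elements $m$ of $I$.

The chain of a path is the intersection of an interval with a maximal chain of $I$. So, with $\aleph$ as in §1, there are at most $\aleph$ paths and $\dim B\le\aleph$.

Let $H_i$ be the span of the $e_{p,q}$ with $p,q\in P_i$. By (1) these elements are matrix units. An idempotent $e\in H_i$ has *rank one* if $\dim eH_ie=1$; for example, $e_p$ has rank one. For idempotents, $e\le e'$ means $e=ee'=e'e$. Thus $e_{pt}\le e_p$.

**Lemma.** *The algebra $B$ has the following four properties.*

- **(P1)** *$B=\bigoplus_{i\in I}H_i$, with each $H_i\ne0$. The product $H_iH_j$ lies in $H_{\min(i,j)}$ if $i,j$ are comparable, and is $0$ otherwise.*
- **(P2)** *Every finite subset of $B$ lies in a subalgebra $A=\bigoplus_{j\in J}A_j$, where $J\subseteq I$ is finite and each $A_j$ is a full matrix algebra of the form $1_jH_j1_j$, for a nonzero idempotent $1_j\in H_j$.*
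- **(P3)** *If $i_1,\dots,i_n<j$, with repetitions allowed, there are pairwise orthogonal rank-one idempotents in $H_{i_1},\dots,H_{i_n}$, all below a single rank-one idempotent of $H_j$.*
- **(P4)** *For every chain $C\subseteq I$ there are nonzero idempotents $g_c\in H_c$, for $c\in C$, with $g_c\le g_d$ whenever $c\le d$.*

*Proof.* (P1) is immediate from (1).

(P2). Take finitely many basis elements. Let $Q$ be the set of paths indexing them, and $J$ the set of points at which these paths end. Cutting any path ending in $J$ at all its points in $J$ gives at most $|J|$ nontrivial paths, which we call its *pieces*. Let $F$ be the set of rooted paths ending in $J$ whose pieces all occur as pieces of members of $Q$. Then $F$ is finite and contains $Q$.

If $p,q\in F$ have the same end and $qt\in F$, then $pt\in F$, because each piece of $pt$ is a piece of $p$ or of $qt$. By (1), the $e_{p,q}$ with $p,q\in F$ therefore span a subalgebra. It has the required form, with $1_j=\sum_{p\in F\cap P_j}e_p$.

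(P3). Fix $p\in P_j$. Choose a path $t_k$ from $j$ to $i_k$ with label $k$ at each of the points $i_1,\dots,i_n$ that lie on it. If $pt_k$ is a prefix of $pt_l$, comparing labels at $i_k$ gives $k=l$. So the idempotents $e_{pt_k}\le e_p$ are pairwise orthogonal.

(P4). Extend $C$ to a maximal chain $D$ of $I$. By (∗), $D$ lies below one maximal element $m$, and so $m\in D$. Take $g_c=e_{p_c}$, where $p_c$ is the chain $D\cap[c,m]$ with all labels $0$. ∎

## 3. Proof of the theorem

In §§3.1–3.6 we use only (P1)–(P4) and the fact that $1$ is a sum of rank-one idempotents, one from each $H_m$ with $m$ maximal. These properties are left–right symmetric, so we argue on the left.

For $S\subseteq I$ put $H_S=\bigoplus_{i\in S}H_i$. By (P1) this is a subalgebra, and it is an ideal if $S$ is a lower set. So for an upper set $U$, the projection $B\to H_U$ is a homomorphism with kernel $H_{I\setminus U}$. The unital algebra $H_U$ inherits all the properties just listed, with $U$ in place of $I$.

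### 3.1. Local matriciality

Let $A=\bigoplus_{j\in J}A_j$ be as in (P2). In the factor algebra $\bigoplus_{k\ge j}A_k$ of $A$, the summand $A_j$ is an ideal with identity $1_j$. Hence $1_ja=1_ja1_j=a1_j$ for all $a$ in that factor algebra. It follows that
$$
\pi_j\colon A\to A_j,\qquad \sum_k a_k\longmapsto 1_j\sum_{k\ge j}a_k,
$$
is a homomorphism. It is the identity on $A_j$, and it vanishes on $A_k$ unless $k\ge j$. So the homomorphism $(\pi_j)_j\colon A\to\prod_jA_j$ is block unitriangular as a linear map, and is therefore an isomorphism.

By (P2), the finite-dimensional subalgebras $A$ of this form that contain $1$ make up a directed family $\mathcal A$ with union $B$. Each is matricial, hence unit-regular. This proves (a).

Every finite subset of $H_i$ lies in a matrix corner $A_i$, where "rank one" has its usual meaning. Hence $H_i=H_i^2$ is a simple ring, and it is the sum of its minimal left ideals $H_ie$, with $e$ of rank one.

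### 3.2. The ordered group $K_0$

Let $A\in\mathcal A$. For $k\in J$, the rank-one idempotents of $A_k$ all have the same class $u_k\in K_0(A)$. Let $\operatorname{rk}_j\colon K_0(A)\to\mathbb Z$ be the rank under $\pi_j$. By §3.1,
$$
\operatorname{rk}_j\Big(\sum_k x_ku_k\Big)=x_j+\sum_{k>j}x_k\operatorname{rk}_j(u_k). \tag{2}
$$
This system is unitriangular, so $(u_k)_{k\in J}$ is a basis of $K_0(A)$. Inclusions between members of $\mathcal A$ send $u_k$ to $u_k$. Passing to the direct limit, $i\mapsto u_i$ defines a group isomorphism $\rho_I\colon G(I)\to K_0(B)$. It takes the sum of the maximal elements to $[1]$.

A positive element $\sum x_ku_k$ of $K_0(B)$ is positive in some $K_0(A)$. If $j$ is maximal in its support, then $x_j$ is its $j$-th rank by (2), so $x_j>0$. Thus $\rho_I^{-1}$ preserves positivity.

Conversely, let $x\ge0$ in $G(I)$. Attach each negative term of $x$ to a maximal element of the support lying above it. This writes $x$ as a sum of elements
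$$j-i_1-\dots-i_n\qquad(n\ge0,\ \ i_1,\dots,i_n<j).$$
By (P3), $\rho_I$ takes each of these to the class of an idempotent. This proves (b).

### 3.3. Ideals

The ideal of $B$ generated by a rank-one idempotent of $H_j$ contains $H_j$, because $H_j$ is simple. By (P3) it has nonzero intersection with each $H_i$ for $i<j$, and so contains it. This ideal is therefore $H_{\downarrow j}$.

Now let $e\in B$ be any idempotent, and let $S$ be the set of maximal elements of the support of $\rho_I^{-1}[e]$. Choose a rank-one idempotent in $H_j$ for each $j\in S$. These are orthogonal by (P1); let $g$ be their sum. By (b) and the definition of the order on $G(I)$,
$$
[g]\le2[e]\qquad\text{and}\qquad[e]\le n[g]\quad\text{for some large }n.
$$
Both inequalities hold in $K_0(A)$ for some $A\in\mathcal A$ containing $e$ and $g$. So $e$ and $g$ have nonzero components in the same simple factors of $A$, and $AeA=AgA$. Hence $BeB=BgB=H_{\downarrow S}$.

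Every ideal of $B$ is generated by idempotents, since this is true in each $A\in\mathcal A$. So every ideal is $H_L$ for a lower set $L$. Since $H_L\subseteq H_{L'}$ exactly when $L\subseteq L'$, this proves (c).

### 3.4. Primeness

For lower sets $L,L'$ we have $H_LH_{L'}=H_{L\cap L'}$, because both factors are ideals and $H_i^2=H_i$. So $B$ is prime exactly when $I\ne\emptyset$ and any two nonempty lower sets meet. This proves (d).

### 3.5. Primitivity

Suppose $C$ is a coinitial chain, and take the idempotents $g_c$ of (P4). The left ideals $B(1-g_c)$ are proper and form a chain, so they all lie in one maximal left ideal $\mathfrak m$. Each $g_c$ fixes the nonzero vector $1+\mathfrak m$ of the simple module $B/\mathfrak m$. By (c), every nonzero ideal contains some $g_c$. So $B/\mathfrak m$ is faithful.

Conversely, let $M$ be a faithful simple left module, and let $0\ne v\in M$. Let $C$ be any maximal chain of the nonempty poset
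$$S=\{k\in I: H_kv\ne0\}.$$
We claim that $C$ is coinitial in $I$.

Fix $i\in I$. Since $M$ is simple and faithful, $H_{\downarrow i}\,v=H_{\downarrow i}\,Bv=H_{\downarrow i}\,M=M$. Hence
$$v\in\sum_{k\in F}H_kv\qquad\text{for some finite }F\subseteq S\cap{\downarrow}i.$$
Each $c\in C$ has $H_cv\ne0$, so by (P1) it is comparable with some $k\in F$. Suppose no element of $C$ is $\le i$. Then $C\subseteq{\uparrow}F$, and by (∗) a single $k\in F$ lies below all of $C$. Maximality of $C$ gives $k\in C$, although $k\le i$. This contradiction proves the claim, and with it (e).

### 3.6. The socle and the primitive spectrum

We show that the socle of $B$ is the sum of the $H_i$ with $i$ minimal in $I$.

If $i$ is minimal, then $H_i$ is an ideal of $B$. It is the sum of the minimal left ideals $Be=H_ie$, with $e\in H_i$ of rank one.

Conversely, let $N$ be a minimal left ideal, and write $NB=H_L$. For $i\in L$ we have $H_{\downarrow i}NB=H_{\downarrow i}\ne0$. Hence $N=H_{\downarrow i}N\subseteq H_{\downarrow i}$, and so $L\subseteq{\downarrow}i$. As this holds for every $i\in L$, the lower set $L$ is a single point, which must be minimal.

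By (c), the factor rings of $B$ are the $H_U$ with $U$ an upper set. Applying the socle formula to them, $B$ is semiartinian exactly when every nonempty upper set has a minimal element. That condition says that $I$ is artinian.

Applying (e) to the same factor rings, the primitive ideals of $B$ are the $H_{I\setminus\uparrow C}$ with $C$ a chain. So $i\mapsto H_{I\setminus\uparrow i}$ is an order embedding of $I$ in the primitive spectrum. It is onto exactly when every chain has a least element, that is, when $I$ is artinian. This proves (f).

### 3.7. Functoriality

Let $f\colon I\to I'$ be a morphism of $\mathbf{Pos}$. A rooted path of $I'$ that ends in the upper set $f(I)$ lies entirely in $f(I)$. So $f$ carries $P_i$ bijectively onto $P_{f(i)}$ and respects concatenation. Hence $e_{p,q}\mapsto e_{fp,fq}$ is an isomorphism from $B(I)$ onto $H_{f(I)}\subseteq B(I')$.

Let $B(f)$ be this isomorphism followed by the inclusion. Let $B^*(f)$ be the projection $B(I')\to H_{f(I)}$ followed by the inverse isomorphism. Thus
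$$B(f)\,e_{p,q}=e_{fp,fq},\qquad B^*(f)\,e_{fp,fq}=e_{p,q},$$
and $B^*(f)$ kills the other basis elements. These formulas respect identities and composition. On the classes $u_i=[e_p]$, for $p\in P_i$, they induce exactly $G(f)$ and $G^*(f)$. This proves (g) and completes the proof of the theorem. ∎

## Appendix. Baccella's original algebra

This appendix is not needed for the theorem. It checks (P1)–(P4) for the particular algebra $\mathfrak B_{\aleph,K}(I)$ of [5], so that §3 proves (a)–(g) for that algebra too. Only its definition is taken from [5].

**Definition.** For a nonempty upper set $U\subseteq I$, let $V(U)$ have as basis the pairs $x=(u,C)$, where $u\colon U\to\aleph$ has finite support and $C$ is a maximal chain of $U$. Put $V_i=V({\uparrow}i)$. If $i\in C$, then $x$ splits into its *$i$-head* $(u|_{\uparrow i},\,C\cap{\uparrow}i)$ and its *$i$-tail* $(u|_{U\setminus\uparrow i},\,C\cap{\downarrow}i)$. Any head can be joined to any tail.

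For $a\in\operatorname{End}V_i$, let $\psi_i^U(a)\in\operatorname{End}V(U)$ act by $a$ on $i$-heads, fix $i$-tails, and kill the pairs with $i\notin C$. Then $\psi_i^U$ is an injective homomorphism. Write $\psi_i=\psi_i^I$.

Let $R_i\subseteq\operatorname{End}V_i$ consist of the scalars if $i$ is maximal. Otherwise let it consist of the finite-rank operators, that is, the matrices with finitely many nonzero rows. Baccella's algebra is $\sum_iH_i$, where $H_i=\psi_i(R_i)$. Its identity is $\sum_m\psi_m(1)$, summed over maximal $m$, because by (∗) each maximal chain contains exactly one maximal element.

**(P1).** If $i,j$ are incomparable, no chain contains both, so $\psi_i(a)\psi_j(b)=0$. If $i\le j$, changing the $j$-head affects neither the condition $i\in C$ nor the $i$-tail. So
$$
\psi_j(b)\psi_i(a)=\psi_i\big(\psi_j^{\uparrow i}(b)\,a\big),\qquad
\psi_i(a)\psi_j(b)=\psi_i\big(a\,\psi_j^{\uparrow i}(b)\big). \tag{3}
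$$
This gives the product rule, since the finite-rank operators form an ideal.

For directness, consider a nonempty finite sum $\sum_{k\in J}\psi_k(a_k)$ with $0\ne a_k\in R_k$. Take $j$ maximal in $J$, and take $x=(u,C)$ whose $j$-head indexes a nonzero row of $a_j$. For each $k\in J$ with $k<j$, choose $u(k)$ different from the labels at $k$ of the finitely many nonzero rows of $a_k$. Then $\psi_j(a_j)$ is the only summand whose row $x$ is nonzero, so the sum is nonzero.

**(P3) and (P4).** For $x=(u,C)$ and nonmaximal $i\in C$, let $e_i(x)$ be the coordinate projection onto the pairs with the same $i$-head as $x$. For maximal $i\in C$, put $e_i(x)=\psi_i(1)$. These are rank-one idempotents of the $H_i$, and $e_i(x)\le e_j(x)$ for $i\le j$ in $C$. This gives (P4).

For (P3), choose pairs $x_k=(u_k,C_k)$ with a common $j$-head, with $i_k\in C_k$, and with $u_k\equiv k$ on $\{i_1,\dots,i_n\}$. The idempotents $e_{i_k}(x_k)$ all lie below $e_j(x_1)$. They are orthogonal, because for $k\ne l$ either $i_k,i_l$ are incomparable or the two heads have different labels at the larger of them.

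**(P2).** Let $J$ be finite and contain all maximal elements of $I$. We show by induction on $|J|$ that every finite subset of $H_J$ lies in a subalgebra as in (P2) with index set $J$. If $J$ contains only the maximal elements, take $H_J$ itself.

Otherwise choose $i$ minimal in $J$ and not maximal in $I$. The $i$-components of the given elements lie in $\psi_i(F)$ for some finite $F\subseteq R_i$ containing a nonzero element. By induction, the other components lie in some $A'=\bigoplus_{j\in J\setminus\{i\}}A_j$. This algebra contains $1$. It is matricial by the first paragraph of §3.1, which uses only (P1) and the form of $A'$.

By (3) and the vanishing of incomparable products, there is a linear map $\theta\colon A'\to\operatorname{End}V_i$ with
$$b\,\psi_i(a)=\psi_i(\theta(b)a),\qquad \psi_i(a)\,b=\psi_i(a\theta(b))\qquad(b\in A',\ a\in\operatorname{End}V_i).$$
Since $\psi_i$ is injective, $\theta$ is a unital homomorphism. It makes $V_i$ a semisimple $A'$-module.

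The submodule $W=\sum_{a\in F}\theta(A')aV_i$ has finite dimension. The submodule $N=\{v: F\theta(A')v=0\}$ has finite codimension. Choose a module complement $N'$ of $N\cap W$ in $N$, and then a module complement $W'\supseteq W$ of $N'$ in $V_i$.

The projection $\varepsilon$ onto $W'$ along $N'$ has finite rank, commutes with $\theta(A')$, and satisfies $\varepsilon a\varepsilon=a$ for all $a\in F$. So $A'\oplus\psi_i(\varepsilon R_i\varepsilon)$ is the required subalgebra. (In [5], such a commuting idempotent is obtained from a more general result of Goodearl.)

**Functoriality.** By (3), the multiplication in $H_U$ depends only on the poset $U$ when $U$ is an upper set. So for a morphism $f$, the induced isomorphisms $R_i\to R_{f(i)}$ combine to an algebra isomorphism onto $H_{f(I)}$. They respect composition and preserve rank one. The two functors and the natural isomorphisms are then obtained as in §3.7.

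## References

1. G. Abrams, G. Aranda Pino, Z. Mesyan, C. Smith, *Realizing posets as prime spectra of Leavitt path algebras*, arXiv:1512.06771.
2. G. Abrams, J. P. Bell, K. M. Rangaswamy, *On prime nonprimitive von Neumann regular algebras*, Trans. Amer. Math. Soc. 366 (2014).
3. C. J. Ash, T. E. Hall, *Inverse semigroups on graphs*, Semigroup Forum 11 (1975).
4. G. Baccella, *Representation of artinian partially ordered sets over semiartinian von Neumann regular algebras*, arXiv:0903.1746.
5. G. Baccella, *Representation of partially ordered sets over Von Neumann regular algebras. More prime, non-primitive regular rings*, arXiv:2312.12194.
6. G. Baccella, L. Spinosa, *$K_0$ of semiartinian von Neumann regular rings. Direct finiteness versus unit-regularity*, Algebr. Represent. Theory 20 (2017).
7. G. M. Bergman, *Von Neumann regular rings with tailor-made ideal lattices*, unpublished note, 1986.
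8. F. D'Andrea, S. E. Zegers, *On amplified graph C\*-algebras as cores of Cuntz–Krieger algebras*, arXiv:2510.16430.
9. K. R. Goodearl, *Von Neumann Regular Rings*, 2nd ed., Krieger, 1991.
10. K. R. Goodearl, F. Wehrung, *Representations of distributive semilattices in ideal lattices of various algebraic structures*, arXiv:math/0011083.
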